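\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title{Irreducible Automorphism Groups of Smooth Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

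\begin{document}

\begin{abstract}
We classify the finite irreducible groups fixing a smooth cubic form in a prime number $n\geq5$ of variables. Apart from subgroups of the Fermat and Klein groups, there are two infinite series, both of type $\mathrm{PSL}_2$. The classification is complete for $n\not\equiv1\pmod 8$; for the other primes, the smoothness of one explicit pencil is left open. We also give a criterion, valid in every dimension, that produces smooth invariant forms from modular representations. It shows that all of Adler's cubics are smooth, and that the alternating groups $A_m$, $m\geq7$, and the simple groups of Lie type in characteristic two act irreducibly on smooth complex cubics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\emph{Notation.}
\begin{enumerate}
\item We put $V=\CC^n$. For a finite group acting on $V$, the character of $V$ is denoted by $\chi$.
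\item For a linear character $\lambda$ of a group $K$ acting on $V$, the $\lambda$-eigenspace is $V_\lambda$, and $m(\lambda)=\dim V_\lambda$.
\item The regular character is $\reg$. The character of order two of a cyclic group of even order is $\epsilon$. For $\FF_q^\times$ we denote it by $\eta$.
\item We write $\mu_k$ for the $k$-th roots of unity, $L_m(q)=\mathrm{PSL}_m(\FF_q)$, and $\mathrm{P\Sigma L}_2(q)=L_2(q)\rtimes\Aut(\FF_q)$.
\item The term \emph{simple group of Lie type in characteristic two} does not include the derived groups of $\Sp_4(2)$, $G_2(2)$ and ${}^2F_4(2)$.
\end{enumerate}

\section{Introduction}

Let $F$ be a cubic form on $V$ defining a smooth hypersurface $X_F\subset\PP^{n-1}$, and let $\Aut(F)\leq\GL(V)$ be its stabilizer. The groups that occur have been determined one dimension at a time. Wei--Yu treated cubic threefolds \cite{WY}, Laza--Zheng the symplectic groups of cubic fourfolds \cite{LZ}, and Yang--Yu--Zhu fourfolds and fivefolds \cite{YYZ1}. Fu--Wang--Zheng recently found all full automorphism groups for $n=5,6$, together with their families \cite{FWZ}. These works rely on computer enumeration, on the period map, or on both. In arbitrary dimension, one knows the possible prime orders \cite{GL} and the largest order of the group \cite{YYZ2,EL}.

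Every finite linear group is assembled from \emph{primitive} groups, that is, irreducible groups which permute the summands of no nontrivial decomposition of $V$. Such a group has few invariant cubics, and it is hard to tell whether one of them is smooth. The classical examples are the Clebsch--Segre cubics, with group $S_{n+1}$ for $n$ even. We are not aware of another series, in unbounded dimension, previously known to be smooth.

The purpose of this paper is to construct such series and to classify the irreducible groups when $n$ is prime. Two kinds of cubics appear in the answer. For a prime power $q\equiv3\pmod8$, $q>3$, the representation of $L_2(q)$ of degree $(q-1)/2$ has a unique invariant cubic hypersurface $X_q$. These cubics were introduced by Adler \cite{Ad1,Ad2}; $X_{11}$ is the Klein threefold, and the sevenfold $X_{19}$ is studied in \cite{IR}. For $q\equiv1\pmod4$, take coordinates $x_i$ indexed by $\PP^1(\FF_q)$, and consider on the hyperplane $\sum x_i=0$ the pencil
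\begin{equation}\label{eq:pencil}
\mathcal P_q=\Bigl\langle\ \sum_i x_i^3,\ \ \sum_{\{i,j,k\}}\eta\bigl([i,j][j,k][k,i]\bigr)\,x_ix_jx_k\ \Bigr\rangle .
\end{equation}
Here $[i,j]$ is the determinant of fixed representatives of $i$ and $j$ in $\FF_q^2$.

\begin{thm}\label{thm:prime}
Let $n\geq5$ be a prime.
\begin{enumerate}
\item A finite irreducible imprimitive subgroup of $\GL(V)$ fixes a smooth cubic form if and only if it is conjugate to a subgroup of one of the monomial groups
\[
\mu_3^n\rtimes S_n,\qquad \mu_{2^n+1}\rtimes C_n,
\]
which fix the Fermat form $\sum x_i^3$ and the Klein form $\sum_{i\in\ZZ/n}x_i^2x_{i+1}$, respectively.
\item If $F$ is a smooth cubic form and $\Aut(F)$ is primitive, then $n\equiv1\pmod4$ and one of the following holds:
\begin{enumerate}
\item $q=2n+1$ is a prime power, $X_F\cong X_q$, and $\Aut(X_F)\cong\mathrm{P\Sigma L}_2(q)$;
\item $n\geq13$, $F$ is linearly equivalent to a member of $\mathcal P_n$, and $\Aut(X_F)\cong L_2(n)$.
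\end{enumerate}
\item Case \textup{(a)} occurs whenever $n\equiv1\pmod4$ and $2n+1$ is a prime power. Case \textup{(b)} occurs, in a one-dimensional family, whenever $n\equiv5\pmod8$ and $n\geq13$.
\end{enumerate}
\end{thm}

This is a complete classification for $n\not\equiv1\pmod8$. For $n\equiv1\pmod8$ we have not been able to decide whether $\mathcal P_n$ has a smooth member; see Remark~\ref{rmk:open}. Part~(2) uses the list of simple linear groups of prime degree \cite{DZ,MZ}, and hence the classification of finite simple groups.

Our main source of smooth forms is the following criterion. It requires no knowledge of the invariants, and the prime $\ell$ may divide the order of the group. The terms are explained in \S\ref{sec:criterion}.

\begin{thm}\label{thm:criterion}
Let $r>1$ be a power of a prime $\ell$, and let $G$ be a finite group. Suppose that the representation $V$ of $G$ comes from an $\ell$-permutation lattice $M$ whose reduction satisfies $\overline M{}^{(r)}\cong\overline M{}^*$. Then $G$ fixes a smooth form of degree $r+1$ on $V$.
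\end{thm}

We do not classify the groups for composite $n$. The case $r=2$ of the criterion shows that the answer there is far richer.

\begin{thm}\label{thm:simple}
\leavevmode
\begin{enumerate}
\item Adler's cubic $X_q$ is smooth for every prime power $q\equiv3\pmod8$, $q>3$.
\item Every simple group $S$ of Lie type in characteristic two fixes a smooth cubic form $F$ in its Steinberg representation. For all but finitely many $S$ of Lie rank at least two, $\Aut(F)$ is primitive and $S\leq\Aut(X_F)\leq\Aut(S)$ for every such $F$.
\item For $m=5$ and every $m\geq7$, the group $A_m$ has a faithful irreducible representation fixing a smooth cubic form.
\item Every finite group is a quotient of a primitive group fixing a smooth cubic form.
\end{enumerate}
\end{thm}

The existence proofs pass through characteristic two, where a cubic $\sum b_{ij}x_i^2x_j$ is smooth as soon as $\det(b_{ij})\neq0$. Such forms are classical; see \cite{Ch}. We combine them with the standard fact that invariants of $\ell$-permutation modules lift to characteristic zero \cite{Br}. The non-existence proofs all rest on one inequality between eigenspace dimensions, applied to suitable subgroups.

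Sections~2 and~3 contain the preliminaries and the criterion, and Section~4 the constructions. The imprimitive and primitive cases are treated in Sections~5 and~6. The proof of Theorem~\ref{thm:prime} and a table are in Section~7.

\section{Preliminaries}

\subsection{Eigenspaces}

A form $F$ of degree $d\geq3$ is \emph{smooth} if $dF_v\neq0$ for all $v\neq0$. For a smooth cubic with $n\geq4$, the group $\Aut(F)$ is finite, its scalar subgroup is $\mu_3$, and $\Aut(X_F)=\Aut(F)/\mu_3$ \cite{MM}.

The next lemma is well known for cyclic groups; compare \cite{GL} and \cite[Proposition~4.6]{XZ}.

\begin{lem}\label{lem:ineq}
Let a finite group $K$ fix a smooth form $F$ of degree $d$. Then
\[
m(\lambda)\leq m(\lambda^{1-d})
\]
for every linear character $\lambda$ of $K$. In particular:
\begin{enumerate}
\item if $g\in K$ has order prime to $d-1$, then $\chi(g^{d-1})=\chi(g^{-1})$;
\item if $d=3$, every involution has nonnegative trace;
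\item if $d=3$ and $m(\lambda)>m(\lambda')$ for all $\lambda'\neq\lambda$, then $\lambda^3=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in V_\lambda$ and $g\in K$, we have $dF_v(gw)=dF_{g^{-1}v}(w)=\lambda(g)^{1-d}dF_v(w)$. Hence $dF_v$ is determined by its restriction to $V_{\lambda^{1-d}}$. This gives $m(\lambda^{1-d})$ homogeneous equations on $V_\lambda$ with no nonzero solution, and the inequality follows.

In (1), the map $\lambda\mapsto\lambda^{1-d}$ permutes the characters of $\langle g\rangle$, so all the inequalities are equalities. Thus $g$ and $g^{1-d}$ have the same eigenvalues. Assertions (2) and (3) are immediate.
\end{proof}

\subsection{Primitive groups}

\begin{lem}\label{lem:layer}
Suppose that $3\nmid n$ and $n>1$. Let $H\leq\GL(V)$ be a finite primitive group fixing a nonzero cubic form. Then $H$ has a nontrivial normal subgroup $E$ which is a direct product of non-abelian simple groups, and $C_H(E)\leq\mu_3$. If $n$ is prime, then $E$ is simple and irreducible.
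\end{lem}

\begin{proof}
By Clifford's theorem, $V$ is isotypic for every normal subgroup of $H$. Thus abelian normal subgroups are scalar and lie in $\mu_3$. Let $R$ be a nontrivial normal $p$-subgroup. Its centre is scalar, so $p=3$. Its irreducible constituents have $3$-power degree dividing $n$, so $R$ is scalar.

Hence the Fitting subgroup is central. Let $E$ be the product of the components of $H$. The generalized Fitting subgroup contains its centralizer, so $E\neq1$ and $C_H(E)\leq\mu_3$. Moreover, $Z(E)\leq\mu_3\cap\SL(V)=1$, so $E$ is a direct product of simple groups. If $n$ is prime, then $E$ is irreducible. Since $V$ is then a tensor product of nontrivial representations of the simple factors, there is only one factor.
\end{proof}

We use the following results of Dixon--Zalesskii \cite{DZ} and Malle--Zalesskii \cite{MZ}. For the identification of the Weil representations by their degrees, see \cite{TZ}.

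\begin{thm}\label{thm:list}
Let $S\leq\GL(V)$ be a finite irreducible non-abelian simple group. If $n\geq5$ is prime, then one of the following holds.
\begin{enumerate}
\item $S$ is $A_{n+1}$, $M_{12}$, $M_{24}$, or $L_2(n)$ with $n\geq7$, and $V$ is the deleted permutation representation on $n+1$ points.
\item $(S,n)$ is $(\Sp_6(2),7)$, $(Co_2,23)$, $(Co_3,23)$, or $(L_2(q),q-1)$ with $q$ even.
\item $S=\mathrm{PSp}_{2m}(q)$ with $q$ odd and $m\geq1$, $n=(q^m\pm1)/2$, and $V$ is a Weil representation.
\item $S=\mathrm{SU}_m(q)$ with $m$ an odd prime not dividing $q+1$, $n=(q^m+1)/(q+1)$, and $V$ is a Weil representation.
\item $S=\SL_m(q)$ with $m$ prime and $n=(q^m-1)/(q-1)$, or $(S,n)=(M_{11},11)$, and $V$ is induced from a nontrivial linear character of a point stabilizer in the natural action on $n$ points.
\end{enumerate}
If $n$ is a power of $2$, then, with finitely many exceptions, either $S$ is of Lie type in characteristic two and $V$ is its Steinberg representation, or $S=L_2(q)$ with $q$ odd, or $S=A_{n+1}$ and $V$ is the deleted permutation representation.
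\end{thm}

\subsection{Characters of $L_2(q)$}\label{subsec:L2}

Let $q>3$ be odd. Let $A$ and $B$ be a split and a non-split torus of $L_2(q)$; they are cyclic of orders $(q-1)/2$ and $(q+1)/2$. We recall the following from the classical character table.

If $q\equiv1\pmod4$, the two characters of degree $(q+1)/2$ satisfy $\chi|_A=\reg+\epsilon$.

If $q\equiv3\pmod4$, the two characters of degree $(q-1)/2$ satisfy $\chi|_A=\reg$ and $\chi|_B=\reg-\epsilon$. They take the values $(-1\pm\sqrt{-q})/2$ on the two classes of nontrivial unipotent elements, and they remain irreducible on a Borel subgroup. They are fixed by $\mathrm{P\Sigma L}_2(q)$ and exchanged by $\PGL_2(q)$.

\section{Lifting from positive characteristic}\label{sec:criterion}

Fix a finite group $G$, a prime $\ell$ and a power $r>1$ of $\ell$. Let $\OO$ be the complete discrete valuation ring obtained by adjoining the $|G|$-th roots of unity to the Witt vectors of $k=\overline{\FF}_\ell$. Choose an embedding $\OO\subset\CC$. Every complex representation of $G$ has the form $V=M\otimes_\OO\CC$ for an $\OO G$-lattice $M$. Put $\overline M=M\otimes_\OO k$. The Frobenius twist $\overline M{}^{(r)}$ is obtained by raising all matrix entries to the $r$-th power.

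The lattice $M$ is an \emph{$\ell$-permutation lattice} if a Sylow $\ell$-subgroup of $G$ permutes a basis of $M$. Equivalently, $M$ is a direct summand of a permutation lattice \cite{Br}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose a basis of $M$ permuted by a Sylow $\ell$-subgroup $P$. An isomorphism $\overline M{}^{(r)}\cong\overline M{}^*$ is a matrix $(b_{ij})\in\GL_n(k)$ such that $\sum b_{ij}x_i^ry_j$ is $G$-invariant. Thus
\[
f=\sum_{i,j}b_{ij}x_i^rx_j
\]
is a $G$-invariant form on $\overline M$. Its partial derivatives are $\partial_jf=\sum_ib_{ij}x_i^r$, and they vanish simultaneously only at the origin.

The group $P$ permutes the monomials, and the coefficients of $f$ are constant on its orbits. Lifting one coefficient for each orbit gives a $P$-invariant form $F_P$ over $\OO$ which reduces to $f$. Since $[G:P]$ is a unit,
\[
F=\frac1{[G:P]}\sum_{g\in G/P}g\cdot F_P
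\]
is a $G$-invariant form over $\OO$, and it also reduces to $f$. The resultant of its partial derivatives is therefore a unit. Hence $F$ is smooth over $\CC$.
\end{proof}

\begin{cor}\label{cor:unimodular}
Let $M$ be a $2$-permutation $\ZZ_2G$-lattice with an invariant bilinear form of odd determinant. Then $G$ fixes a smooth cubic form on $M\otimes\CC$.
\end{cor}

\begin{proof}
The reduction is defined over $\FF_2$ and is self-dual, so $\overline M{}^{(2)}\cong\overline M\cong\overline M{}^*$.
\end{proof}

An irreducible character has \emph{$\ell$-defect zero} if its degree is divisible by the order of a Sylow $\ell$-subgroup. For these characters the criterion is exact.

\begin{cor}\label{cor:defect}
Suppose that all irreducible constituents of $V$ have $\ell$-defect zero. Then $G$ fixes a smooth form of degree $r+1$ if and only if $\chi(g^r)=\chi(g^{-1})$ for all $g\in G$ of order prime to $\ell$.
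\end{cor}

\begin{proof}
Necessity is Lemma~\ref{lem:ineq}(1). Conversely, a lattice affording a character of defect zero is projective and has simple reduction \cite[\S16.4]{Se}. We may therefore choose $M$ projective with $\overline M$ semisimple. The semisimple modules $\overline M{}^{(r)}$ and $\overline M{}^*$ have Brauer characters $\chi(g^r)$ and $\chi(g^{-1})$, so they are isomorphic. Theorem~\ref{thm:criterion} applies.
\end{proof}

For example, $M_{11}$, $M_{23}$ and $McL$ have characters of $2$-defect zero and degrees $16$, $896$ and $896$, with values in $\mathbb Q(\sqrt{-11})$ \cite{Atlas}. Since $-2$ is a square modulo $11$, each of these representations fixes a smooth cubic.

\section{Irreducible actions of simple groups}

\subsection{Adler's cubics}

\begin{prop}\label{prop:adler}
Let $q\equiv3\pmod8$ and $q>3$. In an irreducible representation of degree $(q-1)/2$, the group $G=L_2(q)$ fixes a unique cubic form up to scalars, and this form is smooth.
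\end{prop}

\begin{proof}
There are $q^2-1$ nontrivial unipotent elements and $q(q-1)/2$ conjugates of $B$. By \S\ref{subsec:L2},
\[
\sum_{g\in G}\chi(g)^3=\Bigl(\frac{q-1}2\Bigr)^3+\frac{q^2-1}2\cdot\frac{3q-1}4+\frac{q(q-1)}2=|G|.
\]
Thus the invariant trilinear forms form a line, as observed by Adler. It remains to verify the hypotheses of Theorem~\ref{thm:criterion} for $r=2$. Let $M$ be any $\OO G$-lattice in $V$.

A Borel subgroup has odd order and is irreducible on $V$, so $\overline M$ is simple. Since $-2$ is a square in $\FF_q$, every unipotent element $g$ is conjugate to $g^{-2}$. On semisimple elements $\chi$ is rational. Hence $\chi(g^2)=\chi(g^{-1})$ for all $g$ of odd order, and $\overline M{}^{(2)}\cong\overline M{}^*$.

Write $B=\langle t\rangle\times B_0$, where $t$ is an involution and $|B_0|=(q+1)/4$ is odd. Let $s\notin B$ be an involution inverting $B$. Then $P=\langle s,t\rangle$ is a Sylow $2$-subgroup, and $s$ is conjugate to $t$ in $G$. Decompose $M$ under $B_0$ as
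\[
M=M_1\oplus M',\qquad M'=\bigoplus_{\lambda\neq1}M_\lambda .
\]
Since $\chi|_B=\reg-\epsilon$, the lattice $M_1$ has rank one, $t$ acts trivially on it, and $\chi(s)=\chi(t)=1$. The element $s$ exchanges $M_\lambda$ and $M_{\lambda^{-1}}$. Thus $M'=\Ind_{\langle t\rangle}^PM''$, where $M''$ contains one summand from each such pair.

In particular, $M'$ is free over $\OO\langle s\rangle$. Taking traces shows that $s$ acts trivially on $M_1$. So the restriction of $M$ to $\langle s\rangle$ is the sum of $\OO$ and a free lattice, and by conjugacy the same holds for $\langle t\rangle$. By the Krull--Schmidt theorem, $M'$ is free over $\OO\langle t\rangle$, and so is its summand $M''$. Therefore $M'$ is free over $\OO P$, and $M$ is a $2$-permutation lattice.
\end{proof}

\subsection{The pencils $\mathcal P_q$}

\begin{prop}\label{prop:pencil}
Let $q\equiv1\pmod4$, and let $V$ be the deleted permutation representation of $L_2(q)$ on $\PP^1(\FF_q)$. The space of invariant cubic forms is the two-dimensional space $\mathcal P_q$. If $q\equiv5\pmod8$, its general member is smooth.
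\end{prop}

\begin{proof}
Denote the two forms in \eqref{eq:pencil} by $F_0$ and $\Phi$, and the coefficients of $\Phi$ by $\tau_{ijk}=\pm1$. These signs are independent of the representatives and invariant under $L_2(q)$. They are symmetric because $\eta(-1)=1$. Since $\tau_{0\infty k}=\eta(k)$, double transitivity gives $\sum_{k\neq i,j}\tau_{ijk}=0$ for all $i\neq j$. This says that $\sum_k\partial_k\Phi=0$, so $\Phi$ is unchanged by translation along $\mathbf 1=(1,\ldots,1)$. For every subset $Y\subset\PP^1(\FF_q)$, with indicator vector $\mathbf 1_Y$, we obtain
\begin{equation}\label{eq:Phi}
\Phi(a\mathbf 1+b\mathbf 1_Y)=b^3\sum_{\{i,j,k\}\subset Y}\tau_{ijk}.
\end{equation}

Taking $|Y|=3$ shows that $\Phi|_V\neq0$. An element of $\PGL_2(q)\setminus L_2(q)$ fixes $F_0$ and changes the sign of $\Phi$, so the two forms are independent on $V$. The group $L_2(q)$ has four orbits on cubic monomials and two on quadratic monomials. Since $\mathrm{Sym}^3(V\oplus\CC)=\mathrm{Sym}^3V\oplus\mathrm{Sym}^2(V\oplus\CC)$, the space of invariant cubics on $V$ has dimension two.

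At a singular point of $F_0|_V$, all $x_i^2$ are equal. Such a point is therefore $\mathbf 1-2\cdot\mathbf 1_Y$ with $|Y|=(q+1)/2$. If $q\equiv5\pmod8$, then $|Y|\equiv3\pmod4$, so the sum in \eqref{eq:Phi} has an odd number of terms and is nonzero. Hence $F_0$ is smooth along the base locus of the pencil. This is an open condition on members of the pencil. By Bertini's theorem, a general member is also smooth away from the base locus.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

\begin{proof}
Assertion (1) is Proposition~\ref{prop:adler}.

(2) The Steinberg character is rational, and its degree $n=2^k$ is the order of a Sylow $2$-subgroup of $S$. Corollary~\ref{cor:defect} gives a smooth invariant cubic $F$.

Now suppose that $S$ has rank at least two. We may discard finitely many $S$. By \cite{Gu}, the only simple groups with a proper subgroup of $2$-power index are alternating groups and groups $L_m(q)$ with $q$ odd. So $S$ is primitive, and so is $H=\Aut(F)$.

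Let $E=T_1\times\cdots\times T_u$ be as in Lemma~\ref{lem:layer}. Then $2^u\leq n$, so $2^k$ does not divide $u!$ and $S$ normalizes each $T_i$. The groups $\Out(T_i)$ are solvable, so $S\leq E$. Hence $V=V_1\otimes\cdots\otimes V_u$, where each $V_i$ restricts to a nontrivial irreducible representation of $S$ of $2$-power degree. By Theorem~\ref{thm:list}, this restriction is the Steinberg representation. Thus $u=1$.

We apply the last part of Theorem~\ref{thm:list} to $E$. We also use Tits' lemma \cite[(1.6)]{Sei}: in a simple group of Lie type in characteristic two, a proper subgroup of odd index lies in a proper parabolic subgroup.

The case $E=L_2(q)$ is impossible by Dickson's list of subgroups. If $E=A_{n+1}$, then $S$ acts doubly transitively on $n+1$ points with character $1+\chi$. A point stabilizer is maximal of odd index, hence parabolic. It has a fixed vector in the Steinberg representation, so it is a Borel subgroup, contrary to the rank assumption. Therefore $E$ is of Lie type in characteristic two, and $S$ contains a Sylow $2$-subgroup of $E$. If $S\neq E$, then $S$ lies in a proper parabolic subgroup, whose unipotent radical is a nontrivial normal $2$-subgroup of $S$. This is impossible. So $E=S$, and Lemma~\ref{lem:layer} gives $H/\mu_3\leq\Aut(S)$.

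(3) For $m$ odd, the sum-zero sublattice is an orthogonal direct summand of $\ZZ_2^m$. Corollary~\ref{cor:unimodular} recovers the Clebsch--Segre cubic.

Let $m\geq8$ be even, and put $\nu=(m-3,2,1)$. By Young's rule, the permutation representation of $S_m$ on the cosets of $S_{m-3}\times S_2$ contains the Specht module $S^\nu$ once. Its other constituents correspond to
\[
(m),\quad(m-1,1),\quad(m-2,2),\quad(m-2,1,1),\quad(m-3,3).
\]
These partitions have empty $2$-core, whereas $\nu$ has $2$-core $(3,2,1)$. The $2$-blocks of $S_m$ are classified by $2$-cores \cite{JK}. Thus a block idempotent of $\ZZ_2S_m$ cuts out a direct summand $M$ of the permutation lattice affording $S^\nu$. The idempotent is self-adjoint, since every element of $S_m$ is conjugate to its inverse. So $M$ is an orthogonal summand, and Corollary~\ref{cor:unimodular} applies. As $\nu$ is not self-conjugate, $S^\nu$ remains irreducible on $A_m$.

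(4) Let $\Gamma\leq S_m$, and let $M\subset\ZZ_2^5$ be the sum-zero lattice. It has a basis permuted by a Sylow $2$-subgroup $P$ of $A_5$. The product basis of $M^{\otimes m}$ is permuted by $P\wr\Gamma$, which has odd index in $A_5\wr\Gamma$. By Corollary~\ref{cor:unimodular}, $A_5\wr\Gamma$ fixes a smooth cubic in $4^m$ variables. Its subgroup $A_5^m$ is irreducible. A subgroup of $2$-power index in $A_5^m$ meets each factor in a subgroup of order divisible by $15$, so it is all of $A_5^m$. Hence the action is primitive.
\end{proof}

\section{Imprimitive cases}

From now on, $n\geq5$ is prime and $F$ is a smooth cubic form on $V$.

\begin{prop}\label{prop:imprimitive}
Let $H\leq\Aut(F)$ be irreducible and permute the lines of a decomposition $V=L_1\oplus\cdots\oplus L_n$. Let $K$ be the stabilizer of $L_1$, acting on it by the character $\lambda$. Then one of the following holds:
\begin{enumerate}
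\item $\lambda^3=1$, and $H$ fixes a Fermat form in coordinates adapted to the $L_i$;
\item $H$ permutes the lines through $C_n$, and fixes a Klein form in such coordinates.
\end{enumerate}
In particular, $\lambda^3=1$ if $H$ is not solvable.
\end{prop}

\begin{proof}
If $\lambda^3=1$, then $K$ fixes $x_1^3$. The sum of its translates over $H/K$ is a Fermat form after rescaling the coordinates.

Suppose that $\lambda^3\neq1$. By Lemma~\ref{lem:ineq}, $K$ has an eigenvector $w$ with character $\lambda^{-2}\neq\lambda$. Its component in $L_1$ is zero. Let $K_{ij}$ be the common stabilizer of $L_i$ and $L_j$, acting on them by $\lambda_i$ and $\lambda_j$. Mackey's irreducibility criterion gives
\begin{equation}\label{eq:mackey}
\lambda_i\neq\lambda_j\ \text{ on }K_{ij}\qquad(i\neq j).
\end{equation}
By Burnside's theorem, the image of $H$ in $S_n$ is doubly transitive or is contained in the affine group of $\FF_n$.

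In the first case, all components of $w$ other than the first are nonzero. Hence $\lambda_1^2\lambda_2=1$ on $K_{12}$. Conjugating by an element exchanging $L_1$ and $L_2$ gives $\lambda_1\lambda_2^2=1$ on $K_{12}$. This contradicts \eqref{eq:mackey}.

In the second case, every $K_{ij}$ is the diagonal subgroup $D$ of $H$. By \eqref{eq:mackey}, $D$ acts on the lines by distinct characters, so $w\in L_j$ for some $j\neq1$. Then $K=K_{1j}=D$ and $H/D\cong C_n$. The monomial $x_1^2x_j$ is $D$-invariant. After renumbering, the sum of its translates over $H/D$ is $\sum c_ix_i^2x_{i+1}$ with all $c_i\neq0$. A rescaling makes all $c_i$ equal to $1$.
\end{proof}

\section{Primitive cases}

Let $H=\Aut(F)$ be primitive, and let $S$ be the simple normal subgroup given by Lemma~\ref{lem:layer}. We go through Theorem~\ref{thm:list}.

\subsection{Permutation and exceptional representations}

\begin{lem}\label{lem:perm}
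In cases \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:list}, we have $S=L_2(n)$ and $n\equiv1\pmod4$. Moreover, $H/\mu_3\cong L_2(n)$.
\end{lem}

\begin{proof}
An element of $A_{n+1}$ with cycles of lengths $2$ and $n-1$ has the eigenvalue $-1$ twice and the eigenvalue $1$ once on $V$. This contradicts Lemma~\ref{lem:ineq}. The groups $M_{12}$, $M_{24}$, and $L_2(n)$ with $n\equiv3\pmod4$ contain involutions without fixed points, whose trace is $-1$. The groups in case (2) contain involutions of traces $-5$, $-9$, $-1$ and $-1$, respectively; see \cite{Atlas} and the character table of $L_2(q)$. All are excluded by Lemma~\ref{lem:ineq}(2).

It remains to exclude $H/\mu_3\cong\PGL_2(n)$. Let $\rho$ be the deleted permutation representation of $\PGL_2(n)$. By Schur's lemma, $\rho$ would preserve $F$ up to a character of $\PGL_2(n)/L_2(n)$. Since $F$ has odd degree, either $\rho$ or its twist by the sign character would fix $F$. In $\rho$, the involution of a non-split torus has trace $-1$. The twist restricts to $\reg+\epsilon$ on a split torus. Both contradict Lemma~\ref{lem:ineq}.
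\end{proof}

\subsection{Weil representations}

For the facts on Weil representations used here, see \cite{Ge}.

\begin{lem}\label{lem:symp}
In case \textup{(3)}, we have $m=1$, $q\equiv3\pmod8$ and $n=(q-1)/2$.
\end{lem}

\begin{proof}
Put $Q=q^m$. The representation $V$ restricts to a Weil representation of $\SL_2(Q)\leq\Sp_{2m}(q)$, so \S\ref{subsec:L2} applies. If $n=(Q+1)/2$, then $Q\equiv1\pmod4$, and $\chi|_A=\reg+\epsilon$ contradicts Lemma~\ref{lem:ineq}. Hence $n=(Q-1)/2$, $Q\equiv3\pmod4$, and $\chi|_B=\reg-\epsilon$. A character $\lambda$ of $B$ of order $4$ would satisfy $m(\lambda)=1$ and $m(\lambda^{-2})=0$. So $4\nmid|B|$, that is, $Q\equiv3\pmod8$. In particular, $m$ is odd and $q\equiv3\pmod8$.

The space $V$ consists of the odd functions $\varphi$ on $\FF_q^m$. An element $a$ of the Levi subgroup $\GL_m(q)$ acts by $\varphi(x)\mapsto\eta(\det a)\varphi(a^{-1}x)$. The involution $a=\diag(-1,1,\ldots,1)$ has trace $-(q^{m-1}-q)/2$, which is negative if $m\geq3$. Thus $m=1$.
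\end{proof}

\begin{lem}\label{lem:unitary}
Case \textup{(4)} does not occur.
\end{lem}

\begin{proof}
We have $\GU_m(q)=S\times Z$, where $Z\cong\GU_1(q)$ is the centre. The Weil character of $\GU_m(q)$ is
\[
\omega(g)=-(-q)^{\dim\ker(g-1)},
\]
and $V$ is its eigenspace for a nontrivial character $\alpha$ of $Z$. Thus
\[
\chi(g)=\frac1{q+1}\sum_{z\in Z}\overline{\alpha(z)}\,\omega(zg).
\]
If $q$ is even, a transvection is an involution of trace $(1-q^{m-1})/(q+1)<0$. So $q$ is odd.

Let $C\cong\FF_{q^{m-1}}^\times$ be a Singer subgroup of the Levi subgroup $\GL_{(m-1)/2}(q^2)\leq\GU_{m-1}(q)$. Put $T=C\times\GU_1(q)$ and $K=T\cap S$. The torus $T$ contains $Z$, so $T=K\times Z$. No nontrivial element of $C$ has the eigenvalue $1$ on $\FF_{q^2}^{m-1}$. Hence
\[
\omega|_T=(\reg+1)\boxtimes(\reg-1).
\]
Among the characters of $T$ restricting to $\alpha$ on $Z$, the character $1\boxtimes\alpha$ occurs twice and all others occur at most once. They remain distinct on $K$. By Lemma~\ref{lem:ineq}(3), $(1\boxtimes\alpha)^3$ is trivial on $K$. The determinant maps $C$ onto $\GU_1(q)$, so $K$ surjects onto the second factor of $T$. Thus $\alpha^3=1$, and $\alpha(-1)=1$.

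The involution $\diag(-1,\ldots,-1,1)\in S$ now has trace
\[
1-\frac{q^{m-1}-1}{q+1}\leq2-q<0,
\]
a contradiction.
\end{proof}

\subsection{Induced representations}

In the last case $S$ is imprimitive, and we must show that its normalizer in $\Aut(F)$ is imprimitive as well.

\begin{lem}\label{lem:induced}
Case \textup{(5)} does not occur.
\end{lem}

\begin{proof}
Write $V=\Ind_K^S\lambda$. By Proposition~\ref{prop:imprimitive}, $\lambda$ has order $3$. The point stabilizer has no such character if $S=M_{11}$ or $q\leq3$. For $q\geq4$, every linear character of $K$ is a function of the entry $a_{11}$. So $q\equiv1\pmod3$ and $\lambda=\theta(a_{11})$, where $\theta$ is a character of $\FF_q^\times$ of order $3$.

\emph{Suppose that $m\geq3$.} The element $\diag(1,c,c^{-1},1,\ldots,1)$ fixes every $K$-eigenvector, and acts on a second line $L_2$ of the induced decomposition by $\theta(c)$. Since $K$ is transitive on the lines other than $L_1$, the only $K$-eigenline is $L_1$. In particular, $\overline\chi=\Ind_K^S\lambda^{-1}$ differs from $\chi$.

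The number $q$ is not a square $q_0^2$, since otherwise
\[
n=\frac{q_0^m-1}{q_0-1}\cdot\frac{q_0^m+1}{q_0+1}.
\]
Hence the characteristic of $\FF_q$ is congruent to $1$ modulo $3$. Now $\chi(g)$ is the sum of $\theta(c)$ over the eigenlines of $g$ in $\FF_q^m$, where $c$ is the eigenvalue. It follows that inner, diagonal and field automorphisms fix $\chi$, while inverse transposition sends it to $\overline\chi$. Thus $H$ preserves the conjugacy class of $K$, and $H=S\cdot N_H(K)$. Since $N_H(K)$ fixes $L_1$, the group $H$ is imprimitive, a contradiction.

\emph{Suppose that $m=2$.} Then $n=q+1$ is a Fermat prime, so $q=2^f$ with $f\geq2$ a power of $2$. Let $U\cong\FF_q$ be the unipotent radical of $K$. We have $\chi|_U=\reg+1$, and $V^U$ is the sum of two $K$-eigenlines, with characters $\lambda$ and $\lambda^{-1}$. Their $S$-orbits give two decompositions of $V$ into lines. The group $H$ permutes these decompositions, and exchanges them because it is primitive.

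The cyclic $2$-group $\Out(S)$ is generated by the Frobenius automorphism $\phi$, and its even powers fix $\lambda$. Hence $H$ surjects onto $\Out(S)$. Choose a $2$-element $g\in H$ inducing $\phi$; it exchanges the two $K$-eigenlines. In the first decomposition, let $e$ span the line fixed by the opposite Borel subgroup. Then $g^2$ preserves this line. By Proposition~\ref{prop:imprimitive}, applied to $\langle S,g^2\rangle$, it acts on it by a cube root of unity. Thus $g^2e=e$.

Let $\psi(u)=(-1)^{\operatorname{Tr}u}$. This is the only nontrivial character of $U$ fixed by $\phi$. The line $V_\psi$ is spanned by $\sum_{u\in U}\psi(u)ue$, so $g^2$ acts trivially on it. Choose $u\in U$ such that $h=gu$ acts on $V_\psi$ by $-1$. Then $h$ is a $2$-element, since it lies in $U\langle g\rangle$.

Every odd power of $h$ exchanges the two $K$-eigenlines in $V^U$, acts by $-1$ on $V_\psi$, and fixes none of the other $U$-eigenspaces. Its trace is therefore $-1$. For the group $\langle h\rangle$ this gives $m(1)-m(\epsilon)=-1$, contrary to Lemma~\ref{lem:ineq}.
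\end{proof}

\section{Classification results}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Since $n$ is prime, an irreducible imprimitive group is monomial. The Fermat and Klein forms are smooth, and their groups of monomial automorphisms are those displayed in (1). So (1) follows from Proposition~\ref{prop:imprimitive}.

Suppose that $\Aut(F)$ is primitive. Lemmas~\ref{lem:perm}--\ref{lem:induced} leave two possibilities for $S$. If $S=L_2(n)$, then Lemma~\ref{lem:perm} and Proposition~\ref{prop:pencil} give (b). Otherwise $S=L_2(q)$ with $q=2n+1\equiv3\pmod8$, and $X_F\cong X_q$ by Proposition~\ref{prop:adler}. The group $\Aut(X_F)$ embeds in the stabilizer of $\chi$ in $\Aut(S)$, which is $\mathrm{P\Sigma L}_2(q)$. Conversely, every element of this stabilizer is induced by a linear map normalizing $S$, and such a map preserves the unique invariant cubic hypersurface. This proves (2).

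For (3), Propositions~\ref{prop:adler} and~\ref{prop:pencil} give smooth cubics invariant under $L_2(2n+1)$ and $L_2(n)$, respectively. In the stated ranges these groups have no subgroup of index $n$, so they are primitive and (2) applies to the full automorphism groups. By Dickson's list of subgroups, neither of the two groups embeds in the other when $n\geq13$. Hence the cubics belong to cases (a) and (b), respectively. Finally, a linear equivalence between two smooth members of $\mathcal P_n$ normalizes $L_2(n)$, and the normalizer is finite modulo scalars. So the family has dimension one.
\end{proof}

\begin{rmk}\label{rmk:open}
For $q\equiv1\pmod8$, the sum in \eqref{eq:Phi} has an even number of terms at the singular points of $F_0$, and the proof of Proposition~\ref{prop:pencil} fails. Its conclusion can also fail. For $q=9$, the group $\mathrm{P\Sigma L}_2(9)\cong S_6$ fixes every member of $\mathcal P_9$ and contains an element of cycle type $(4,4,2)$ on $\PP^1(\FF_9)$. By Lemma~\ref{lem:ineq}, every member is singular. This obstruction comes from a field automorphism, and we do not know the answer when $q$ is prime.
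\end{rmk}

\subsection{Table}

Table~\ref{tab:prime} lists the primitive automorphism groups for the primes $5\leq n<100$. Primes that do not appear have none. For $n=5$ this agrees with \cite{FWZ}: the Klein threefold is their threefold family No.~2, while $\mathcal P_5$ is family No.~7, whose group is imprimitive.

\begin{table}[ht]
\centering
\caption{Primitive groups $\Aut(X)$ of smooth cubics $X\subset\PP^{n-1}$.}
\label{tab:prime}
\begin{tabular}{@{}lll@{}}
\toprule
$n$ & Adler's cubic & The pencil $\mathcal P_n$\\
\midrule
$5$ & $L_2(11)$ & --\\
$13$ & $L_2(27)\rtimes C_3$ & $L_2(13)$\\
$29,\ 53$ & $L_2(2n+1)$ & $L_2(n)$\\
$37,\ 61$ & -- & $L_2(n)$\\
$41,\ 89$ & $L_2(2n+1)$ & smoothness undecided\\
$17,\ 73,\ 97$ & -- & smoothness undecided\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
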